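\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
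\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Orbit bijections and their failure for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For groups of Euclidean type, and for the Poincar\'e group, the adjoint and coadjoint orbits are known to be in bijection, with corresponding orbits homotopy equivalent. We determine how far this extends to connected Lie groups and their contragredient pairs of representations. It is false in general: we construct a group with a coadjoint orbit which is homotopy equivalent to no adjoint orbit, and a solvable group whose adjoint and coadjoint orbits admit no Borel bijection. Nevertheless, every contragredient pair of every connected Lie group has an orbit bijection which preserves the homotopy type of the universal cover. Finally, we prove that a connected Lie group has a semialgebraic, homotopy-preserving orbit bijection for all of its contragredient pairs if and only if it has no quotient isomorphic to $\R^2$.
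\end{abstract}

\section{Introduction}

A representation of a Lie group and its contragredient can have very different orbits, yet the two lists of orbits often run in parallel. For a finite group acting on a finite vector space the two lists have the same length, by Brauer's permutation lemma \cite{brauer}. For a connected complex algebraic group with finitely many orbits there is a canonical bijection, due to Pyasetskii \cite{pyasetskii}. It pairs the origin with the open orbit, and so takes no account of topology.

A bijection of another kind was observed by Cushman and van der Kallen \cite{cushman} between the adjoint and coadjoint orbits of the Poincar\'e group. Arathoon and Montaldi \cite{AM} constructed one for every group of \emph{Euclidean type}, meaning a semidirect product $H\ltimes V$ with $H$ compact, and proved that it preserves homotopy types. Arathoon \cite{arathoon} gave an inductive criterion for other semidirect products, applied it to the affine and Poincar\'e groups, and established the homotopy equivalence for the latter. The question raised in \cite{AM} is how much of this holds for general groups and general contragredient pairs. We answer it for connected Lie groups, with no assumption that the group or the representation be algebraic.

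The first part of the answer is negative. There is a connected Lie group of dimension $31$ with a coadjoint orbit whose homotopy type is that of no adjoint orbit, and another for which the roles are reversed (Theorem~\ref{homotopy_failure}). Both have the form $H\ltimes V$, where $H$ is the product of a compact group with $\R^2$. There is also a solvable group of dimension $9$ for which no bijection between adjoint and coadjoint orbits is even Borel (Theorem~\ref{borel_failure}).

The second part is that the topological failure is confined to the fundamental group. For every representation of every connected Lie group there is a bijection with the orbits of the contragredient such that corresponding orbits have homotopy equivalent free abelian covers, and hence the same higher homotopy groups (Theorem~\ref{general_bijection}).

The third part is a classification. All contragredient pairs of a connected Lie group $G$ admit a homotopy-preserving bijection given by semialgebraic maps precisely when $G$ has no quotient isomorphic to $\R^2$. The same groups are obtained if one asks only for a Borel bijection, with no condition on homotopy types (Theorem~\ref{classification}). So the answer does not depend on how strictly one interprets the phrase `geometric bijection'.

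The role of $\R^2$ can be seen in a small example. Let $a\in\R^2$ act on $P=\R^2\oplus\R$ and on its dual by the shears
\begin{equation}\label{shear}
a\cdot(x,s)=(x+sa,\,s),\qquad a\cdot(\xi,\sigma)=(\xi,\,\sigma-\langle\xi,a\rangle).
\end{equation}
In $P$ the only isotropy subgroups are $0$ and $\R^2$, whereas in $P^*$ every line through the origin occurs. So far all orbits are contractible. If however $\R^2$ also rotates a second vector space through a two-dimensional torus, then these lines wind up into circles or into dense curves, which have no counterpart on the other side. The dense curves are those familiar from Mautner's group.

Our positive results show that nothing of the sort can happen with a single additive character. We prove them by counting pairs $(v,X)$ with $Xv=0$ in two ways. This is the idea behind the usual proof of Brauer's lemma, and the same set of pairs is the intermediary in \cite{arathoon}. The isotropy types are then separated by a triangular system of equations, as with Burnside's table of marks. In place of the number of points we use the Euler characteristic and the virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP}. The bijections so obtained are not canonical.

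Section~\ref{sec:general} contains the general theory and the two bijection theorems. Section~\ref{sec:examples} turns to particular groups, and contains the counterexamples and the classification.

\subsection{Notation}

Representations are real, continuous and finite dimensional. If $G$ acts on $V$, we write $G_v$ for the isotropy subgroup of $v$, $\orb^G_v$ for its orbit, and $V/G$ for the set of orbits. An orbit always carries the manifold topology of $G/G_v$. A superscript group denotes fixed points.

\begin{defn}
A bijection $V/G\to V^*/G$ is \emph{semialgebraic} if it and its inverse are induced by semialgebraic maps $V\to V^*$ and $V^*\to V$, not necessarily continuous. It is \emph{Borel} if they are induced by Borel maps. It is \emph{homotopy preserving} if corresponding orbits are homotopy equivalent.
\end{defn}

Bold letters denote linear algebraic groups, defined over $\R$ unless another field is indicated. They may be disconnected, even when reductive. The group of real points of $\bA$ is $A$, and its Lie algebra is $\fa$.

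We use the following facts from \cite[Chapters 4, 6 and 8]{dries}.
\begin{itemize}
\item[--] A semialgebraic surjection has a semialgebraic section, and a semialgebraic equivalence relation has a semialgebraic set of representatives. We may therefore regard the orbit space of a semialgebraic action as a semialgebraic set.
\item[--] A semialgebraic set has an Euler characteristic $\chi$, which is additive and invariant under semialgebraic bijections. For locally closed sets it is the Euler characteristic with compact supports. If all fibres of $Z\to B$ have Euler characteristic $c$, then $\chi(Z)=c\,\chi(B)$.
\item[--] Two semialgebraic sets are in semialgebraic bijection if and only if they have the same dimension and the same Euler characteristic.
\end{itemize}

\section{Isotropy and orbit bijections}\label{sec:general}

We shall describe the orbits of a connected Lie group by means of its Zariski closure. Two features of an isotropy subgroup of the closure will matter: its reductive part, and its image in a certain vector group. The first three subsections show that both can be matched between $V$ and $V^*$ when the vector group is a line. In these subsections we fix an algebraic group $\bA$, an algebraic representation $V$, and an algebraic homomorphism $\lambda\colon\bA\to\mathbf{G}_a$ to the additive group. The differential of $\lambda$ is also written $\lambda$.

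\subsection{Levi subgroups}

Let $v$ be a point of $V$ or $V^*$ over a field $k\supset\R$, and let $\bU_v$ be the unipotent radical of $\bA_v$. By Mostow's theorem \cite{mostow} we have $\bA_v=\bM\ltimes\bU_v$ for a reductive $k$-subgroup $\bM$, and every reductive $k$-subgroup of $\bA_v$ is conjugate into $\bM$ under $\bU_v(k)$. We call $\bM$ a \emph{Levi subgroup of $v$}. In particular, a subgroup of $\bA_v$ isomorphic to $\bM$ over the algebraic closure is again a Levi subgroup of $v$. Set
\[
\eps(v)=\begin{cases}0&\text{if $\lambda$ vanishes on $\bA_v$,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{propn}\label{levi}
Let $\bL$ be a reductive $k$-subgroup of $\bA$, and let $v$ be a $k$-point fixed by $\bL$.
\begin{enumerate}
\item Some Levi subgroup $\bM$ of $v$ contains $\bL$. For $u\in\bU_v$ we have $\bL\subset u\bM u^{-1}$ if and only if $u$ centralises $\bL$. The Levi subgroups of $v$ containing $\bL$ form an affine space over $k$ of dimension $\dim\fu_v^{\bL}-\dim\fu_v^{\bM}$.
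\item We have $\eps(v)=1$ if and only if $\lambda$ is non-zero on $\fa_v^{\bL}$.
\item For $X\in\fa^{\bL}$, the kernels of $X$ on $V^{\bL}$ and on $(V^*)^{\bL}$ have equal dimension. When $k=\R$ they are isomorphic representations of any compact subgroup of $A$ which normalises $\bL$ and fixes $X$.
\end{enumerate}
\end{propn}

\begin{proof}
The existence of $\bM$ is part of Mostow's theorem. For $l\in\bL$ the elements $u^{-1}lu$ and $l$ have the same image in $\bA_v/\bU_v\cong\bM$. Hence the first lies in $\bM$ only when it equals the second. Applying this also with $\bL=\bM$, we identify the Levi subgroups containing $\bL$ with $\bU_v^{\bL}/\bU_v^{\bM}$. In characteristic zero, such a quotient of unipotent groups is an affine space.

For Part 2, the form $\lambda$ is $\bL$-invariant, so it vanishes on the invariant complement of $\fa_v^{\bL}$ in $\fa_v$.

For Part 3, complete reducibility gives $(V^*)^{\bL}=(V^{\bL})^*$. The second kernel is thus dual to the cokernel of $X$ on $V^{\bL}$. For a compact group the kernel and cokernel of an equivariant endomorphism are isomorphic, and every real representation is self-dual.
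\end{proof}

Richardson's theorem \cite{richardson} (see also \cite[Section 7]{PV}) states that when a complex algebraic group acts on an irreducible variety, the Levi subgroups of all points in some dense open subset are conjugate. By Noetherian induction, the Levi subgroups of points of $V_\C$ and $V^*_\C$ fall into finitely many conjugacy classes, and the points belonging to each class form a constructible set. This description remains valid over any algebraically closed extension of $\C$.

The real members of one class form finitely many $A$-orbits, since they are the real points of a homogeneous variety. We may therefore choose a finite set $\cL$ of representatives for the $A$-conjugacy classes of Levi subgroups of real points of $V$ and $V^*$.

\begin{defn}
Let $\bL\in\cL$ and $\eps\in\{0,1\}$. Consider the real points $v\in V$ which have $\bL$ as a Levi subgroup and satisfy $\eps(v)=\eps$. We let $\Delta_{\bL,\eps}$ be a semialgebraic set of representatives for these points modulo $A$-conjugacy, and define $\Delta^*_{\bL,\eps}\subset V^*$ in the same way.
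\end{defn}

Every $A$-orbit in $V$ meets exactly one of the sets $\Delta_{\bL,\eps}$, in exactly one point.

\subsection{Dimensions}

Our argument will subtract one set from another, so we need an additive invariant which remembers dimension. By \cite{MP}, each real variety $Z$ has a \emph{virtual Poincar\'e polynomial} $\beta(Z)\in\Z[t]$. It is invariant under isomorphism, additive over partitions into locally closed subvarieties, and multiplicative, and it takes the value $t$ on the affine line. It is zero if $Z(\R)$ is empty. Otherwise it has degree $\dim Z(\R)$ and positive leading coefficient. We extend $\beta$ additively to constructible sets, and for a constructible function $d$ with values in the non-negative integers we write
\[
\int_Z t^{d}=\sum_j t^j\,\beta\bigl(\{z\in Z\mid d(z)=j\}\bigr).
\]

Suppose that the reduced fibre of a morphism $Z\to B$ over each scheme-theoretic point $b$ is an affine space of dimension $r(b)$ over the residue field. Spreading out from generic points shows that the morphism is a product over each piece of a finite partition of $B$. Consequently
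\begin{equation}\label{affine_fibres}
\beta(Z)=\int_B t^{r}.
\end{equation}

\begin{propn}\label{dimension}
The sets $\Delta_{\bL,\eps}$ and $\Delta^*_{\bL,\eps}$ have the same dimension. In particular, if one is empty then so is the other.
\end{propn}

\begin{proof}
The conjugates of a member of $\cL$ are parametrised by a real variety, namely the quotient of $\bA$ by its normaliser. Call these finitely many varieties \emph{classes}; groups conjugate over $\C$ give the same class. Write $\cC<\cD$ if, over $\C$, a member of $\cC$ is properly contained in a member of $\cD$. This is a strict partial order.

A \emph{family of class $\cC$} is a real variety $Y$ with a morphism $Y\to\cC$, written $y\mapsto\bL_y$. For such a family and any class $\cD$, put
\[
b_V^\eps(Y,\cD)=\int t^{\dim\fa_v^{\bL_y}}.
\]
The integral is over the pairs $(y,v)\in Y\times V$ such that $\bL_y$ fixes $v$, the Levi subgroups of $v$ lie in $\cD$, and $\eps(v)=\eps$. We claim that
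\begin{equation}\label{claim}
b^\eps_V(Y,\cC)=b^\eps_{V^*}(Y,\cC)\quad\text{for every family $Y$ of class $\cC$.}
\end{equation}

First consider the variety
\[
T_V=\{(y,v,X)\mid y\in Y,\ v\in V^{\bL_y},\ X\in\fa^{\bL_y},\ Xv=0\}
\]
and its subvariety $T_V^1$ given by $\lambda(X)=1$. Projecting to $(y,X)$, we obtain $\beta(T_V)=\beta(T_{V^*})$ and $\beta(T^1_V)=\beta(T^1_{V^*})$ from Proposition~\ref{levi}(3) and \eqref{affine_fibres}. Now project to $(y,v)$ instead. The fibre of $T_V$ is $\fa_v^{\bL_y}$. By Proposition~\ref{levi}(2), the fibre of $T^1_V$ is an affine hyperplane in this space if $\eps(v)=1$, and is empty otherwise. The locus of $v$ belonging to none of our classes has no real points, and contributes nothing. Hence
\[
\beta(T_V)=\sum_{\cD}\bigl(b_V^0(Y,\cD)+b_V^1(Y,\cD)\bigr),\qquad t\,\beta(T^1_V)=\sum_{\cD}b_V^1(Y,\cD).
\]
It follows that, for each $\eps$,
\begin{equation}\label{total}
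\sum_{\cD}b_V^\eps(Y,\cD)=\sum_{\cD}b_{V^*}^\eps(Y,\cD).
\end{equation}

We prove \eqref{claim} by descending induction on $\cC$. Only classes $\cD\ge\cC$ contribute to \eqref{total}, so it suffices to show that the terms with $\cD>\cC$ agree. For such a class and an integer $e\ge0$, the locally closed set
\[
Y_e=\{(y,\bM)\in Y\times\cD\mid \bL_y\subset\bM,\ \dim\fm^{\bL_y}-\dim\fm^{\bM}=e\}
\]
is a family of class $\cD$. Let $(y,v)$ be a point of the domain of integration of $b^\eps_V(Y,\cD)$. The groups $\bM\in\cD$ with $\bL_y\subset\bM\subset\bA_v$ are the Levi subgroups of $v$ containing $\bL_y$. By Proposition~\ref{levi}(1) they form an affine space of dimension $r=\dim\fu_v^{\bL_y}-\dim\fu_v^{\bM}$. They are all conjugate under $\bU_v^{\bL_y}$, so $e$ and $\dim\fa_v^{\bM}$ are constant on this space. The decomposition $\fa_v=\fm\oplus\fu_v$ gives
\[
\dim\fa_v^{\bL_y}=\dim\fa_v^{\bM}+e+r.
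\]
Applying \eqref{affine_fibres} to the map $(y,\bM,v)\mapsto(y,v)$, we find
\[
b^\eps_V(Y,\cD)=\sum_e t^e\,b_V^\eps(Y_e,\cD).
\]
The same formula holds for $V^*$, with the same families $Y_e$. The two right-hand sides agree by induction, and \eqref{claim} is proved.

Finally let $Y$ be the single point $\bL$, and let $N$ be the group of real points of the normaliser of $\bL$. Two real points with Levi subgroup $\bL$ are $A$-conjugate if and only if they are $N$-conjugate, by Mostow's theorem. The Lie algebra of $N$ is $\fl+\fa^{\bL}$, so the $N$-orbit of such a point $v$ has dimension $\dim\fa^{\bL}-\dim\fa_v^{\bL}$. Since leading coefficients are positive and cannot cancel,
\[
\deg b_V^\eps(Y,\cC)=\dim\fa^{\bL}+\dim\Delta_{\bL,\eps},
\]
where both sides are $-\infty$ if $\Delta_{\bL,\eps}$ is empty. The proposition now follows from \eqref{claim}.
\end{proof}

\subsection{Euler characteristics}

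An orbit may have Euler characteristic zero, in which case it would be lost in a count like the one above. We avoid this by dividing by a compact group $K$. If $Z\to B$ is a $K$-equivariant semialgebraic map, the fibre of $Z/K\to B/K$ over the orbit of $b$ is $Z_b/K_b$. Suppose that $Z'\to B$ is a second such map, and that for each $b$ there is a $K_b$-equivariant semialgebraic bijection $Z_b\to Z'_b$. Then
\begin{equation}\label{comparison}
\chi(Z/K)=\chi(Z'/K).
\end{equation}

\begin{propn}\label{euler}
The sets $\Delta_{\bL,\eps}$ and $\Delta^*_{\bL,\eps}$ have the same Euler characteristic.
\end{propn}

\begin{proof}
All points in this proof are real. Fix $\bL\in\cL$, let $N$ be as above, and let $K$ be a maximal compact subgroup of $N$. Consider the $K$-space
\[
J_V=\{(v,X)\in V^{\bL}\times\fa^{\bL}\mid Xv=0\}.
\]
Let $J_{V,\eps}$ be the subset where $\eps(v)=\eps$, and $J_V^1$ the subset where $\lambda(X)=1$. Projecting to $X$ and using Proposition~\ref{levi}(3) with \eqref{comparison}, we see that $\chi(J_V/K)$ and $\chi(J_V^1/K)$ are unchanged when $V$ is replaced by $V^*$.

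If $\eps(v)=1$, averaging gives a $K_v$-fixed element of $\fa_v^{\bL}$ on which $\lambda=1$. So $J_{V,1}$ and $J_V^1\times\R$ have $K_v$-isomorphic fibres over each $v$, and $\chi(J_{V,1}/K)=-\chi(J^1_V/K)$. We conclude that
\begin{equation}\label{euler_total}
\chi(J_{V,\eps}/K)=\chi(J_{V^*,\eps}/K)\qquad(\eps=0,1).
\end{equation}

Next let $\orb$ be the $A$-orbit of a point $v$ with Levi subgroup $\bM$, and let $J(\orb)$ be the part of $J_V$ lying over $\orb$. We compare it with the $K$-space
\[
J(\bM)=\{(gM,X)\mid g\in A,\ \bL\subset g\bM g^{-1},\ X\in(\Ad_g\fm)^{\bL}\},
\]
which does not involve the representation. Both spaces map equivariantly to
\[
B=\{(w,\overline X)\mid w\in\orb\cap V^{\bL},\ \overline X\in(\fa_w/\fu_w)^{\bL}\},
\]
the second by putting $w=gv$.

Take $b=(w,\overline X)\in B$. The compact group $K_b$ normalises $\bL$, so together they generate a reductive algebraic subgroup of $\bA_w$. This lies in a Levi subgroup of $w$, which we may write as $g\bM g^{-1}$ with $g\in A$ and $gv=w$. The unique lift $X_0\in\Ad_g\fm$ of $\overline X$ is fixed by $\bL$ and $K_b$. By Proposition~\ref{levi}(1), the fibres of $J(\orb)$ and $J(\bM)$ over $b$ are
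\[
X_0+\fu_w^{\bL}\qquad\text{and}\qquad\{(ugM,\Ad_uX_0)\mid u\in U_w^{\bL}\}.
\]
The exponential map of $U_w^{\bL}$ is polynomial, and identifies these fibres $K_b$-equivariantly. Thus $\chi(J(\orb)/K)$ equals the integer $c(\bL,\bM)=\chi(J(\bM)/K)$. Summing over the orbits, \eqref{euler_total} becomes
\begin{equation}\label{marks}
\sum_{\bM\in\cL}c(\bL,\bM)\bigl(\chi(\Delta_{\bM,\eps})-\chi(\Delta^*_{\bM,\eps})\bigr)=0\qquad(\bL\in\cL).
\end{equation}

This system is triangular, because $J(\bM)$ is empty unless $\bL$ is $A$-conjugate to a subgroup of $\bM$. It remains to show that the diagonal entries are non-zero. We have $J(\bL)=(N/L)\times\fl^{\bL}$. Every point of $N/L$ has isotropy $K\cap L$ in $K$, and this group acts trivially on $\fl^{\bL}$. Hence $c(\bL,\bL)=\pm\chi(K\backslash N/L)$. As $L$ is normal in $N$, every fibre of $K\backslash N\to K\backslash N/L$ is in semialgebraic bijection with $(K\cap L)\backslash L$. Therefore $\chi(K\backslash N/L)$ divides $\chi(K\backslash N)$. But $K\backslash N$ is diffeomorphic to a Euclidean space, so $c(\bL,\bL)=\pm1$.
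\end{proof}

Dimension and Euler characteristic are complete invariants of semialgebraic sets, so the two propositions combine as follows.

\begin{cor}\label{normal_forms}
For each $\bL\in\cL$ and $\eps\in\{0,1\}$ there is a semialgebraic bijection $\Delta_{\bL,\eps}\to\Delta^*_{\bL,\eps}$.
\end{cor}

As an illustration take the shears \eqref{shear}, with any linear form $\lambda\ne0$ on $\R^2$. In $P$ the orbits with $\eps=0$ are parametrised by $s\neq0$, and those with $\eps=1$ by the plane $s=0$. In $P^*$ the orbits with $\eps=0$ are parametrised by the non-zero multiples $\xi$ of $\lambda$. Those with $\eps=1$ are parametrised by the complement of the line $\R\lambda$, together with a line of fixed points. The two sides match for each $\lambda$ separately. They cannot be matched for two independent forms at once, since $P$ contains points with trivial isotropy and $P^*$ does not.

\subsection{Bundles and coverings}

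Now let $V$ be a representation of a connected Lie group $G$. Neither the orbits nor their topologies change if we replace $G$ by its image in $GL(V)$, with its own Lie group topology, and we do so. Let $\bA$ be the Zariski closure of $G$. It is connected as an algebraic group.

By Chevalley's theorem, $\fd=[\fg,\fg]$ is the Lie algebra of $[\bA,\bA]$ \cite[7.8 and 7.9]{borel}. Let $D\subset G$ be the identity component of the group of real points of $[\bA,\bA]$. Since $\bA$ acts trivially on $\fa/\fd$, every connected Lie subgroup of $A$ containing $D$ is normal in $A$. In particular $G$ is normal, and the $G$-orbits within one $A$-orbit are translates of each other.

The commutative group $\bA/[\bA,\bA]$ is the product of a torus and a vector group $\bE'$. Let $\bE$ be the quotient of $\bE'$ by the vector subgroup with Lie algebra $\fe'\cap(\fg/\fd)$, and let $\pi\colon\bA\to\bE$ be the projection.

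\begin{defn}
The \emph{defect} of the representation is $\dim\bE$. Equivalently it is $\dim\fu-\dim(\fu\cap\fg)$, where $\fu$ is the Lie algebra of the unipotent radical of $\bA$.
\end{defn}

The two descriptions agree because $\fu$ maps onto $\fe'$. The image $\pi(G)$ is a Zariski dense linear subspace of $E$, and so equals $E$. Thus \emph{a group with a representation of defect $n$ has $\R^n$ as a quotient}.

For $v$ in $V$ or $V^*$ put $E_v=\pi(A_v)$. Reductive groups have trivial image in $\bE$, so $E_v=\pi(U_v)$ is a linear subspace of $E$.

\begin{propn}\label{bundles}
Let $v\in V$ and $p\in V^*$ have a common Levi subgroup $\bL$.
\begin{enumerate}
\item Each of $\orb^G_v$ and $\orb^G_p$ has a connected regular covering space, with free abelian deck group, which is homotopy equivalent to $D/(D\cap L)$.
\item If in addition $E_v=E_p$, then $\orb^G_{gv}\mapsto\orb^G_{gp}$, for $g\in A$, is a well-defined bijection from the $G$-orbits in $\orb^A_v$ to those in $\orb^A_p$. Corresponding orbits are homotopy equivalent.
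\end{enumerate}
\end{propn}

\begin{proof}
Let $G'=GU_v$ be the connected Lie subgroup with Lie algebra $\fg+\fu_v$. Since $U_v$ fixes $v$, the group $G$ is transitive on $\orb^{G'}_v$, and so $\orb^G_v=\orb^{G'}_v$ as manifolds. Since $U_v\subset G'$ we have $G'_v=(G'\cap L)\ltimes U_v$. This gives a fibre bundle
\begin{equation}\label{first_bundle}
U_v\longrightarrow G'/(G'\cap L)\longrightarrow\orb^G_v.
\end{equation}
Its fibre is contractible, so the projection is a homotopy equivalence.

The subgroup $DL\subset A$ is semialgebraic, hence closed. Therefore $D(G'\cap L)=G'\cap DL$ is closed in $G'$, and there is a second fibre bundle
\[
D/(D\cap L)\longrightarrow G'/(G'\cap L)\longrightarrow G'/D(G'\cap L).
\]
The base is a connected abelian Lie group. Pulling back to its universal cover, which is a Euclidean space, gives the covering required in Part 1. The same argument applies to $p$.

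For Part 2, the image of $\fu_v$ in $\fa/\fd$ lies in $\fe'$, because $\bU_v$ is unipotent. Hence $\fg+\fu_v$ is determined by $E_v$, and the points $v$ and $p$ give the same group $G'$. By \eqref{first_bundle} their orbits are both homotopy equivalent to $G'/(G'\cap L)$, and so are all translates of these orbits. Finally, $gv$ and $hv$ lie in one $G$-orbit if and only if $g^{-1}h$ belongs to $GA_v=G'L$. This subgroup is also $GA_p$, which gives the bijection.
\end{proof}

\subsection{Two orbit bijections}

\begin{thm}\label{defect_one}
Let $V$ be a representation of a connected Lie group $G$, of defect at most one. Then there is a semialgebraic, homotopy-preserving bijection $V/G\to V^*/G$.
\end{thm}

\begin{proof}
Embed $\bE$ in $\mathbf{G}_a$ and take $\lambda=\pi$. Then $E_v$ is determined by $\eps(v)$. Let $\Delta$ and $\Delta^*$ be the unions of the sets $\Delta_{\bL,\eps}$ and $\Delta^*_{\bL,\eps}$. Corollary~\ref{normal_forms} provides a semialgebraic bijection $\varphi\colon\Delta\to\Delta^*$ such that $v$ and $\varphi(v)$ have a common Levi subgroup and $E_v=E_{\varphi(v)}$. By Proposition~\ref{bundles}(2),
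\begin{equation}\label{the_bijection}
\orb^G_{gv}\longmapsto\orb^G_{g\varphi(v)}\qquad(g\in A,\ v\in\Delta)
\end{equation}
is a homotopy-preserving bijection. If $w\mapsto(g(w),v(w))$ is a semialgebraic section of the action map $A\times\Delta\to V$, then \eqref{the_bijection} is induced by $w\mapsto g(w)\varphi(v(w))$. The inverse is treated in the same way.
\end{proof}

For larger defect the subspaces $E_v$ need not match. However, Corollary~\ref{normal_forms} may still be applied to each linear form on $E$ in turn.

\begin{thm}\label{general_bijection}
Let $V$ be any representation of a connected Lie group $G$. There is a bijection $V/G\to V^*/G$ such that corresponding orbits have homotopy equivalent regular coverings with free abelian deck groups. In particular, their universal covers are homotopy equivalent, and their homotopy groups $\pi_k$ are isomorphic for all $k\ge2$.

If $V/G$ is countable, the bijection may be taken to be semialgebraic and homotopy preserving.
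\end{thm}

\begin{proof}
For $\bL\in\cL$, let $\Delta_{\bL}$ and $\Delta^*_{\bL}$ be the sets $\Delta_{\bL,0}$ and $\Delta^*_{\bL,0}$ formed with $\lambda=0$. They are in semialgebraic bijection. We match the $G$-orbits in $A\Delta_{\bL}$ with those in $A\Delta^*_{\bL}$, for each $\bL$ separately.

If $\Delta_{\bL}$ is infinite, both sets of $G$-orbits have the cardinality of the continuum. By Proposition~\ref{bundles}(1), any bijection between them has the required property.

Suppose that $\Delta_{\bL}$ is finite. For a linear form $\nu$ on $E$, apply Corollary~\ref{normal_forms} with $\lambda=\nu\circ\pi$ and $\eps=0$. This gives
\[
\#\{v\in\Delta_{\bL}\mid\nu\in E_v^\circ\}=\#\{p\in\Delta^*_{\bL}\mid\nu\in E_p^\circ\},
\]
where $^\circ$ denotes the annihilator. The indicator functions of distinct subspaces of a real vector space are linearly independent. Indeed, given a relation, one may choose a maximal subspace occurring in it and evaluate at a point of that subspace lying in none of the others. Hence there is a bijection $\varphi\colon\Delta_{\bL}\to\Delta^*_{\bL}$ with $E_v=E_{\varphi(v)}$, and \eqref{the_bijection} matches the orbits semialgebraically, preserving their homotopy types.

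If $V/G$ is countable then every $\Delta_{\bL}$ is finite, which proves the last statement.
\end{proof}

\section{Orbits of groups with a planar quotient}\label{sec:examples}

We now show that Theorem~\ref{defect_one} fails beyond defect one, and that it fails for the adjoint and coadjoint representations themselves. Our examples are semidirect products built from the shears \eqref{shear}.

We first recall the orbits of a semidirect product $H\ltimes V$; see \cite{rawnsley} and \cite[Section 2.1]{AM}. The element $(r,d)$ acts on $\fh\times V$ and on $\fh^*\times V^*$ by
\begin{equation}\label{actions}
(\omega,v)\mapsto\bigl(\Ad_r\omega,\ rv-(\Ad_r\omega)d\bigr),\qquad
(\ell,p)\mapsto\bigl(\Ad_r^*\ell+\mu(rp,d),\ rp\bigr).
\end{equation}
Here $\langle\mu(p,d),\omega\rangle=\langle p,\omega d\rangle$, so that $\mu(p,V)=\fh_p^\circ$. Dividing an orbit by the translations exhibits it as a bundle with Euclidean fibres over $H/S$, where
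\begin{equation}\label{little}
S=(H_\omega)_{[v]}\qquad\text{or}\qquad S=(H_p)_{\ell|\fh_p}
\end{equation}
in the adjoint and coadjoint cases respectively, and $[v]$ is the class of $v$ in $V/\omega V$.

\subsection{Irrational windings}

Let $a\in\R^2$ act on $\C^2$ by $(z_1,z_2)\mapsto(e^{2\pi ia_1}z_1,e^{2\pi ia_2}z_2)$. As a real representation this is self-dual. Hence
\[
V_+=\C^2\oplus P\qquad\text{and}\qquad V_-=\C^2\oplus P^*
\]
form a contragredient pair. The Zariski closure of $\R^2$ is the product of the rotations and the shears, and the defect is two.

\begin{thm}\label{borel_failure}
There is no Borel bijection between the orbits of $\R^2$ in $V_+$ and in $V_-$. Moreover, for each of the nine-dimensional solvable groups $\R^2\ltimes V_\pm$, there is no Borel bijection between the adjoint and coadjoint orbits.
\end{thm}

\begin{proof}
Call an action \emph{tame} if countably many invariant Borel sets separate its orbits. Tameness is preserved by Borel bijections. An action with closed orbits is tame, as one sees by saturating the members of a countable base of open sets.

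The action on $V_-$ is not tame. Fix $\xi\neq0$ such that the line $\ker\xi$ has irrational slope, and consider the torus of points $(z,\xi,0)$ with $|z_1|=|z_2|=1$. The orbits meet this torus in the trajectories of an irrational linear flow. The flow is ergodic, so every invariant Borel set meets the torus in a set of measure zero or full measure. If countably many of them separated the orbits, one trajectory would have full measure, which is impossible.

By \eqref{actions}, two points $(0,v)$ and $(0,v')$ lie in the same adjoint orbit exactly when $v$ and $v'$ lie in the same $\R^2$-orbit, and likewise for coadjoint orbits. So the coadjoint action of $\R^2\ltimes V_+$ and the adjoint action of $\R^2\ltimes V_-$ are not tame either.

It remains to show that the three opposite actions have closed orbits. For any $\omega\in\R^2$, including $\omega=0$, we have
\[
V_+/\omega V_+=\Bigl(\bigoplus_{\omega_j=0}\C\Bigr)\oplus(\R^2/\R\omega)\oplus\R,
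\]
where the last coordinate is $s$. The subgroup $\R\omega$ acts trivially on this space. An $\R^2$-orbit with $s=0$ is compact, and one with $s\ne0$ is the graph of a continuous map defined on $\R^2/\R\omega$. All these orbits are therefore closed.

Taking $\omega=0$ deals with $V_+$. An adjoint orbit of $\R^2\ltimes V_+$ is the preimage in $\{\omega\}\times V_+$ of an orbit in $V_+/\omega V_+$, and so is closed. A coadjoint orbit of $\R^2\ltimes V_-$ is the product of the affine space $\ell+\fh_p^\circ$ with the orbit of $p\in V_+$, and is closed as well.
\end{proof}

\subsection{Flags and circles}

A line of rational slope produces a circle in place of a dense curve. This alone does not give a new homotopy type, since circles also arise when one of the coordinates $z_j$ vanishes. We therefore enlarge each copy of $\C$, in such a way that the topology of an orbit records that both components are non-zero.

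Let $Q$ be the space of complex symmetric $3\times3$ matrices of trace zero. The group $SU(2)$ acts on $Q$ by conjugation through $SO(3)$. Put $K=SU(2)\times SU(2)$ and $H=K\times\R^2$, and let $H$ act on $W=Q\oplus Q$ by
\[
(k_1,k_2,a)\cdot(w_1,w_2)=\bigl(e^{2\pi ia_1}\,k_1\cdot w_1,\ e^{2\pi ia_2}\,k_2\cdot w_2\bigr).
\]
This is an orthogonal, hence self-dual, real representation of dimension $20$. Let $H$ act on $P$ through $\R^2$, and define the connected Lie groups
\[
G_+=H\ltimes(W\oplus P),\qquad G_-=H\ltimes(W\oplus P^*).
\]
Both have dimension $31$. Let $\F=SU(2)/Q_8$ be the manifold of complete flags in $\R^3$, where $Q_8$ is the quaternion group.

\begin{thm}\label{homotopy_failure}
The manifold $\F\times\F\times S^1$ is homotopy equivalent to a coadjoint orbit of $G_+$, but to no adjoint orbit of $G_+$. It is homotopy equivalent to an adjoint orbit of $G_-$, but to no coadjoint orbit of $G_-$.
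\end{thm}

\begin{proof}
Let $w=\operatorname{diag}(1,2,-3)$. Its eigenvalues have distinct moduli, so the isotropy subgroup of $(w,w)$ in $H$ is $Q_8\times Q_8\times\Z^2$. Take $\xi=(1,0)$. The point $q=(w,w,\xi,0)\in W\oplus P^*$ then has isotropy $Q_8\times Q_8\times\Z$, and
\begin{equation}\label{special_orbit}
\orb^H_q\cong\F\times\F\times S^1\times\R.
\end{equation}
This is the adjoint orbit of $G_-$ through $(0,q)$. By \eqref{little} it is also homotopy equivalent to the coadjoint orbit of $G_+$ through $(0,q)$.

Now suppose that an adjoint orbit of $G_+$, or a coadjoint orbit of $G_-$, has this homotopy type. Then so does $H/S$, where $S$ is given by \eqref{little} with $v$ or $p$ in $W\oplus P$. Put $\Gamma=S\cap K$, and let $\Lambda$ be the projection of $S$ to $\R^2$. As $K$ is compact, $\Lambda$ is closed, and we have a fibre bundle
\[
K/\Gamma\longrightarrow H/S\longrightarrow\R^2/\Lambda.
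\]

The universal cover of the base is contractible. So the universal cover of $H/S$ is homotopy equivalent to $K/\Gamma^0$, where $\Gamma^0$ is the identity component. By assumption it is also homotopy equivalent to $S^3\times S^3$, which has non-zero homology in degree six. As $\dim K=6$, the group $\Gamma$ must be finite. We obtain an exact sequence
\[
1\longrightarrow\Gamma\longrightarrow Q_8\times Q_8\times\Z\longrightarrow\pi_0(\Lambda)\longrightarrow1,
\]
in which $\pi_0(\Lambda)$ is free abelian. Therefore
\begin{equation}\label{constraints}
\Gamma\cong Q_8\times Q_8\qquad\text{and}\qquad\pi_0(\Lambda)\cong\Z.
\end{equation}

A finite subgroup of $SU(2)$ of exponent dividing four is either cyclic of order at most four, or a quaternion group. Since $\Gamma$ has order $64$, it is the product of a quaternion subgroup of each factor of $K$. It follows that the elements of $\fh$ fixed by $\Gamma$ form the centre:
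\begin{equation}\label{centre}
\fh^\Gamma=\R^2.
\end{equation}

We claim that $S$ is the isotropy subgroup in $H$ of a point of $W\oplus P$. In the coadjoint case, an $\Ad$-invariant inner product on $\fh$ identifies $\ell|\fh_p$ with some $\eta\in\fh_p$, and $S=H_p\cap H_\eta$. The element $\eta$ is fixed by $\Gamma$, so it is central by \eqref{centre}, and $S=H_p$. In the adjoint case, $\omega$ is fixed by $\Gamma$, so $\omega=(\omega_1,\omega_2)\in\R^2$. If $\omega_j\ne0$, then the image of $\omega$ contains the $j$th copy of $Q$. The $j$th factor of $K$ would then fix both $\omega$ and $[v]$, contradicting the finiteness of $\Gamma$. Thus $\omega=0$ and $S=H_v$, which proves the claim.

Write this point as $(w_1,w_2,x,s)$. If $s\ne0$ then $\Lambda=0$ by \eqref{shear}, contrary to \eqref{constraints}. If $s=0$ then $\Lambda$ contains $\Z^2$. The identity component of $S$ centralises the finite normal subgroup $\Gamma$, so it lies in $\R^2$ by \eqref{centre}. Both $w_1$ and $w_2$ are non-zero because $\Gamma$ is finite, and so this identity component is trivial. Hence $\Lambda$ is a countable closed subgroup of $\R^2$ containing $\Z^2$. It is therefore a lattice of rank two, again contrary to \eqref{constraints}.
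\end{proof}

\subsection{The groups which admit orbit bijections}

The representations above can be pulled back to any group with $\R^2$ as a quotient, while Theorem~\ref{defect_one} applies to all the remaining groups.

\begin{thm}\label{classification}
For a connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item There is no continuous homomorphism of $G$ onto $\R^2$.
\item For every representation $V$ of $G$ there is a semialgebraic, homotopy-preserving bijection $V/G\to V^*/G$.
\item For every representation $V$ of $G$ there is a Borel bijection $V/G\to V^*/G$.
\item For every compact connected Lie group $K$ and every representation $V$ of $K\times G$, there is a homotopy-preserving bijection, subject to no regularity condition, between the orbits in $V$ and in $V^*$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds for $G$ then it holds for $K\times G$, and every representation of either group has defect at most one. Theorem~\ref{defect_one} then gives (2) and (4). Semialgebraic maps are Borel, so (2) implies (3).

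Suppose that $G$ maps onto $\R^2$. Then $V_+$ is a representation of $G$ which violates (3), by Theorem~\ref{borel_failure}. With $K=SU(2)\times SU(2)$, the group $K\times G$ maps onto $H$, and so acts on $W\oplus P$. Its orbits there are adjoint orbits of $G_+$. By Theorem~\ref{homotopy_failure}, none of them is homotopy equivalent to the orbit \eqref{special_orbit} of the contragredient representation. Thus (4) fails too.
\end{proof}

Two questions remain outside these results. We have not treated disconnected Lie groups, where the group of components may act non-trivially on $E$ and Proposition~\ref{levi}(2) no longer applies. Also, the proof of Theorem~\ref{homotopy_failure} depends on the finite non-abelian subgroups of $SU(2)$. We do not know whether a connected solvable Lie group can have a coadjoint orbit which is homotopy equivalent to no adjoint orbit.

\end{document}
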